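\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}

\title{Sharp Threshold Temperatures for Neutron-Star Emergence in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen estimated the temperature at which a neutron star emerges from the Newtonian virial balance of a uniform sphere, obtaining $T_{\rm vir}=GMm_n/(5k_BR)$ \cite{Chen}. We replace this estimate by sharp inequalities in full general relativity, valid for every non-increasing density profile. Let $\C=GM/(Rc^2)$ and $s=\sqrt{1-2\C}$. In terms of two elementary functions $\eta(\C)$ and $\B(\C)$, we prove four bounds for static spherical stars:
(i) a threshold for the mean temperature of an ideal-gas star with $\C\le3/8$,
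\begin{equation}
k_B\langle T\rangle\ge\frac{2\eta}{2-3\eta}\,m_nc^2,
\end{equation}
(ii) a threshold for its mean Tolman-redshifted temperature,
\begin{equation}
k_B\langle T_\infty\rangle\ge\frac{\B^{-1}-s}{2-3\eta}\,m_nc^2,
\end{equation}
(iii) a bound on the baryon mass of a cold degenerate star with any equation of state,
\begin{equation}
M_b\le \B M,
\end{equation}
and (iv) a sharp counterpart of (i) for anisotropic stars with arbitrary density.
The constant-density star attains (iii), and it attains (i) and (ii) for $\C<28/81$. For $M=1.4M_\odot$ and $R=10$ km, threshold (i) is $1.83\,T_{\rm vir}$. Even the redshifted threshold always exceeds $T_{\rm vir}$. Bound (iii) limits the heat that a bound proto-neutron star can release, and it turns a measured binding energy into a model-independent upper limit on the radius.
\end{abstract}

\section{Relativistic Thermodynamic Framework}
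Reference~\cite{Chen} motivates the Einstein equations by an entropy functional and then proposes the scales
\begin{equation}
k_BT_{\rm vir}=\tfrac15\,\C\,m_nc^2,\qquad T_{\infty,\rm th}=s\,T_{\rm vir},
\label{eq:chen}
\end{equation}
together with a variant for degenerate matter. These formulas assume uniform density and Newtonian binding energy. We use the Einstein equations directly and determine the exact thresholds.

We set $G=c=1$ and write the static metric as
\begin{equation}
ds^2=-\zeta^2dt^2+w^2dr^2+r^2d\Omega^2,\qquad
w=(1-2x)^{-1/2},\qquad x=\frac{m(r)}{r},
\end{equation}
with $\zeta(R)=s$. The surface redshift is $z=1/s-1$, and the proper volume element is $dV=4\pi r^2w\,dr$. For baryon density $n$ and baryon number $N=\int n\,dV$, define
\begin{equation}
\langle T\rangle=\frac1N\int nT\,dV,\qquad
\langle T_\infty\rangle=\frac1N\int n\zeta T\,dV .
\end{equation}
In thermal equilibrium $\zeta T$ is constant, and $\langle T_\infty\rangle$ is the Tolman temperature \cite{Tolman}. We do not assume thermal equilibrium.

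In Newtonian gravity, Eddington showed that uniform density minimizes the mean temperature among gas stars whose density does not increase outward \cite{Eddington,Chandrasekhar}. Relativistic virial identities are known \cite{Bonazzola}, but they involve the unknown interior. Buchdahl's comparison with the constant-density star \cite{Buchdahl} has been developed into pointwise bounds on the metric and pressure \cite{MartinVisser,SimmondsVisser}.

The closest earlier result is that of Karkowski and Malec \cite{KM}. They proved that the constant-density star minimizes the proper mass $\int\rho\,dV$. The pressure integral remains as an unknown in their binding-energy estimates. The mean temperature is a ratio of two integrals that both grow when matter is concentrated toward the centre. The new step here is to compare the amounts by which they grow.

For cold stars, the relation between binding energy and compactness is known through fits and exact examples, including the incompressible star \cite{LP01,Garibay}. Causality has also been used to extremize the binding energy \cite{LP10,Causal}. We have not found an earlier proof that the incompressible value bounds all cold stars of the same mass and radius.

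\section{Hydrostatics and Comparison with the Uniform Star}
We measure lengths in units of $R$, so that $0\le r\le1$ and $m(1)=\C>0$. The Tolman--Oppenheimer--Volkoff equations are
\begin{equation}
m'=4\pi r^2\rho,\qquad
\frac{\zeta'}{\zeta}=\frac{w^2}{r}\,(x+4\pi r^2p),\qquad
p'=-(\rho+p)\frac{\zeta'}{\zeta}.
\label{eq:TOV}
\end{equation}
Except in Sec.~\ref{sec:aniso}, a \emph{star} is a solution with $m(0)=0$ and $2m<r$, in which the energy density $\rho\ge0$ is bounded and non-increasing and the pressure $p\ge0$ is Lipschitz. Density jumps are allowed, and derivatives are taken almost everywhere. We also allow $p(1)>0$, so confined stars in Tolman equilibrium are included. Define
\begin{equation}
E=\int\rho\,dV,\qquad P=3\int p\,dV,\qquad P_\infty=3\int p\,\zeta\,dV .
\end{equation}

\subsection{Exact identities}
Put
\begin{equation}
h=w\zeta,\qquad g=w(x+4\pi r^2p),\qquad H=\zeta g,\qquad K=\frac{(w-1)^2}{2w}.
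\end{equation}
Equations~\eqref{eq:TOV} give $h'=4\pi rw^2h(\rho+p)\ge0$. Thus $h$ is non-decreasing and $h\le h(1)=1$. They also give
\begin{equation}
r\zeta'=wH,\qquad
\Big(\frac{H}{r^2}\Big)'=h\Big(\frac{x}{r^2}\Big)',\qquad
(rH)'=4\pi r^2h(\rho+3p).
\label{eq:H}
\end{equation}
The second relation is Buchdahl's equation \cite{Buchdahl}. The third is Tolman's mass formula \cite{Tolman}. Direct differentiation shows that
\begin{equation}
4\pi r^2w\rho=\big[r(1-w^{-1})\big]'+K,\qquad
4\pi r^2w(\rho+3p)=(rg)'+wg^2 .
\label{eq:local}
\end{equation}
Integration yields
\begin{align}
E&=1-s+\int_0^1K\,dr,\label{eq:E}\\
E+P&=g(1)+\int_0^1wg^2\,dr,\label{eq:EP}\\
P_\infty&=H(1)-s(1-s)+\int_0^1\big[(w-1)H-\zeta K\big]dr .\label{eq:Pinf}
\end{align}
For the last line, multiply the first of Eqs.~\eqref{eq:local} by $\zeta$, integrate by parts using $r\zeta'=wH$, and subtract the result from $H(1)=\int(\rho+3p)\zeta\,dV$. Equation~\eqref{eq:E} appears in Ref.~\cite{KM}. The boundary values satisfy $H(1)\ge\C$ and $g(1)\ge\C/s$, with equality when $p(1)=0$.

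\subsection{The uniform star}
A subscript $0$ denotes the Schwarzschild interior solution with the same $M$ and $R$:
\begin{equation}
x_0=H_0=\C r^2,\qquad \zeta_0=\frac{3s-\sigma}{2},\qquad
\frac{p_0}{\rho_0}=\frac{\sigma-s}{3s-\sigma},\qquad \sigma=\frac1{w_0}.
\end{equation}
It exists for $\C<4/9$. Write $s=\cos\chi$ with $0<\chi<\pi/2$. The substitution $\sigma=\cos\psi$ gives $dV_0\propto\sin^2\psi\,d\psi$, and hence
\begin{align}
\B&\equiv\frac{E_0}{M}=\frac{3(\chi-s\sin\chi)}{2\sin^3\chi},\label{eq:B}\\
\eta&\equiv\frac{P_0}{3E_0}
=\frac{4s}{\chi-s\sin\chi}\left[3s\chi+\sin\chi-2\sqrt{9s^2-1}\,
\arctan\!\left(\sqrt{\frac{3s+1}{3s-1}}\tan\frac\chi2\right)\right]-1,\label{eq:eta}\\
\eta_\infty&\equiv\frac{P_{\infty,0}}{3E_0}=\frac{\B^{-1}-s}{2}.\label{eq:etainf}
\end{align}
The last line uses $p_0\zeta_0=\rho_0(\sigma-s)/2$ and $\int\rho_0\sigma\,dV_0=M$.

We need estimates for $\C\le3/8$, that is, for $s\ge1/2$ and $z\le1$. Put $\sigma=s+(1-s)\tau$ and $b=(1-s)/(1+s)\le1/3$. Let a bar denote the average over $0\le\tau\le1$ with weight $\sqrt{(1-\tau)(1+b\tau)}$, which is the volume average. Then
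\begin{equation}
\eta=\overline{\left(\frac{z\tau}{2-z\tau}\right)}
\le\frac z2\big(\bar\tau+\overline{\tau^2}\big),\qquad
\eta_\infty=\frac{1-s}{2}\,\bar\tau .
\label{eq:tau}
\end{equation}
By Chebyshev's integral inequality, multiplying a weight by an increasing function raises the average of every increasing function. Both $\sqrt{1+b\tau}$ and $(1+\tau/3)/\sqrt{1+b\tau}$ are increasing. The moments of $\tau$ therefore lie between those for the weights $\sqrt{1-\tau}$ and $(1+\tau/3)\sqrt{1-\tau}$. The first three normalized moments of $\sqrt{1-\tau}$ are $2/5$, $8/35$ and $16/105$. It follows that $2/5\le\bar\tau\le50/119$ and $\overline{\tau^2}\le88/357$, so
\begin{equation}
\eta\le\frac z3\le\frac13,\qquad
\frac{1-s}{5}\le\eta_\infty\le\frac{25}{119}(1-s)
\qquad(\C\le3/8).
\label{eq:etabounds}
\end{equation}

\subsection{Comparison inequalities}
Write $\delta f=f-f_0$. Since $\rho$ is non-increasing, so is $x/r^2$. Hence $\delta x\ge0$ and $\Delta\equiv w-w_0\ge0$. Integrating Buchdahl's equation inward and using the monotonicity of $h$ gives
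\begin{equation}
\frac{H}{r^2}=H(1)-\int_r^1h\Big(\frac{x}{r^2}\Big)'dr\ge\C+h\,\frac{\delta x}{r^2}.
\end{equation}
In particular $\zeta'\ge\C rw_0=\zeta_0'$. This gives the known results $\zeta\le\zeta_0$ and $\C<4/9$ \cite{Buchdahl,MartinVisser}. Keeping the term in $\delta x$, we have
\begin{equation}
H\ge x_0+\zeta w\,\delta x,\qquad g\ge g_0+w\,\delta x,\qquad g_0\ge w_0x_0 .
\label{eq:key}
\end{equation}

Introduce the non-negative quantities
\begin{equation}
Q=\frac{\Delta^2}{2ww_0^2},\qquad L=\int_0^1x_0\Delta\,dr .
\end{equation}
The integral $L$ vanishes only for uniform density. From $x=(1-w^{-2})/2$ and $K=(w+w^{-1})/2-1$ one finds
\begin{equation}
\delta x=\frac{\Delta(w+w_0)}{2w^2w_0^2},\qquad
\delta K=x_0\Delta+Q,\qquad
w(w-1)\delta x-\delta K=wQ-\frac{w_0-1}{w_0+1}\,x_0\Delta .
\label{eq:algebra}
\end{equation}

Equations~\eqref{eq:key} and \eqref{eq:algebra} imply
\begin{align}
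\delta(wg^2)&\ge2w^2w_0x_0\,\delta x+w^3(\delta x)^2\notag\\
&=2x_0\Delta+\Delta^2\left[\frac{x_0}{w_0}+\frac{(w+w_0)^2}{4ww_0^4}\right]
\ge2x_0\Delta+2wQ .
\end{align}
The last step uses $(w+w_0)^2\ge4ww_0$ and $x_0w_0+w_0^{-1}=(w_0+w_0^{-1})/2\ge1$. Substitution in Eqs.~\eqref{eq:E} and \eqref{eq:EP} gives the first comparison result:
\begin{equation}
\boxed{\;\delta P\ \ge\ L+\int_0^1(2w-1)Q\,dr\ \ge\ L+\int_0^1Q\,dr\ =\ \delta E.\;}
\label{eq:cmp1}
\end{equation}

For the redshifted integral, Eqs.~\eqref{eq:key} and \eqref{eq:algebra} and the bound $\zeta\le\zeta_0$ give
\begin{equation}
\delta\big[(w-1)H-\zeta K\big]\ge x_0\Delta+\zeta\big[w(w-1)\delta x-\delta K\big]
\ge\Big(1-\zeta\,\frac{w_0-1}{w_0+1}\Big)x_0\Delta .
\end{equation}
Since $h\le1$, we have $\zeta\le1/w_0$. Moreover, for $w_0>1$,
\[
\frac{w_0(w_0+1)}{w_0-1}=3+(w_0-1)+\frac2{w_0-1}\ge3+2\sqrt2 .
\]
Equation~\eqref{eq:Pinf} then gives the second comparison result:
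\begin{equation}
\boxed{\;\delta P_\infty\ \ge\ (2\sqrt2-2)\,L .\;}
\label{eq:cmp2}
\end{equation}
Both results hold for every star, whatever its equation of state.

The integration is essential, because the pressure has no such pointwise ordering. At a free surface $p/p_0\to\rho(1)/\rho_0$, which is less than one for a non-uniform star. This also shows that the inequality $wp\ge w_0p_0$, listed as Corollary 17 in the preprint of Ref.~\cite{MartinVisser}, fails near the surface. We do not use it.

\section{Sharp Thresholds from the Binding--Thermal Balance}
In Secs.~\ref{sec:local} and \ref{sec:red} we take $\C\le3/8$. This covers the usual causal limit $\C\simeq0.354$ \cite{Koranda}. The matter is a gas with
\begin{equation}
p=nk_BT,\qquad \rho\ge m_nn+\tfrac32p .
\label{eq:gas}
\end{equation}
Equality describes the monatomic gas used in Ref.~\cite{Chen}. The relativistic Boltzmann gas also satisfies Eq.~\eqref{eq:gas}, because a particle of energy $\epsilon$ has $\epsilon-m_n\ge(\epsilon^2-m_n^2)/(2\epsilon)$. Integration gives
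\begin{equation}
3Nk_B\langle T\rangle=P,\qquad 3Nk_B\langle T_\infty\rangle=P_\infty,\qquad
Nm_n\le F\equiv E-\tfrac12P .
\label{eq:gasint}
\end{equation}

\subsection{Relativistic virial threshold}\label{sec:local}
Equations~\eqref{eq:cmp1} and \eqref{eq:etabounds} give
\[
P-3\eta E=\delta P-3\eta\,\delta E\ge(1-3\eta)\,\delta E\ge0 .
\]
Thus, for any equation of state,
\begin{equation}
\int p\,dV\ge\eta\int\rho\,dV .
\label{eq:virial}
\end{equation}
For the gas, $k_B\langle T\rangle/m_n\ge P/(3F)$, and this expression increases with $P/E$. Therefore
\begin{equation}
\boxed{\;\langle T\rangle\ge T_{\rm GR}\equiv\frac{m_nc^2}{k_B}\,\frac{2\eta}{2-3\eta}.\;}
\label{eq:TGR}
\end{equation}

To attain the bound, fill the uniform star with the monatomic gas by setting $m_nn=\rho_0-3p_0/2$ and $k_BT=p_0/n$. The density $n$ is positive throughout exactly when $(1-s)/(3s-1)<2/3$, that is, when $\C<28/81$. In this range $T_{\rm GR}$ is the exact minimum. The minimizer is unique, since $3\eta<1$ and equality forces $\delta E=\delta P=0$.

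\subsection{Tolman-redshifted threshold}\label{sec:red}
Put $\lambda=P_{\infty,0}/F_0=6\eta_\infty/(2-3\eta)$. We will show that $\delta P_\infty\ge\lambda\,\delta F$. By Eq.~\eqref{eq:etabounds},
\begin{equation}
\lambda\le\frac{150}{119}\,\frac{\C}{(1+s)(1-z/2)}\le\frac{200}{119}\,\C<1.7\,\C,
\label{eq:lambda}
\end{equation}
because $(1+s)(1-z/2)=(3s+2-1/s)/2\ge3/4$. By Eq.~\eqref{eq:cmp1},
\begin{equation}
2\,\delta F=2\,\delta E-\delta P\le L+\int_0^1(3-2w)Q\,dr .
\label{eq:dF}
\end{equation}
We estimate both terms through the largest mass excess $\varepsilon=\max_r\delta m(r)$, which is positive unless the density is uniform.

The integrand in Eq.~\eqref{eq:dF} can be positive only if $y=w-1$ lies in $[0,1/2]$. There $Q\le y^2/(2w)$, so
\begin{equation}
(3-2w)Q\le\frac{y^2(1-2y)}{2(1+y)}\le\frac1{64}.
\end{equation}
For $y\le1/3$, the last step follows from $y(1-2y)\le1/8$ and $y/(1+y)\le1/4$. For $y\ge1/3$, it follows from $y^2(1-2y)\le1/27$ and $1+y\ge4/3$. Equation~\eqref{eq:algebra} also gives $Q\le w^3(\delta x)^2/2$. Since $w^3(3-2w)\le2187/2048<9/8$ and $\delta x\le\varepsilon/r$, we obtain
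\begin{equation}
\int_0^1(3-2w)Q\,dr\le\int_0^\infty\min\Big(\frac1{64},\frac{9\varepsilon^2}{16r^2}\Big)dr=\frac{3\varepsilon}{16}.
\label{eq:loss}
\end{equation}

Next, $\delta m$ is a concave function of $r^3$, because $\rho$ is non-increasing. It vanishes at both ends. If its maximum occurs at $r=a$, then
\[
\delta m\ge\varepsilon\min\Big(\frac{r^3}{a^3},\frac{1-r^3}{1-a^3}\Big),\qquad
\int_0^1r^j\,\delta m\,dr\ge\frac{3\varepsilon}{(j+1)(j+4)}\,\frac{1-a^{j+1}}{1-a^3}.
\]
The right side is at least $\varepsilon/5$ for $j=1$ and at least $3\varepsilon/28$ for $j=3$. Convexity of $w(x)$ gives $\Delta\ge w_0^3\,\delta x\ge(1+3\C r^2)\,\delta m/r$. Hence
\begin{equation}
L\ge\C\varepsilon\Big(\frac15+\frac{9\C}{28}\Big).
\label{eq:gain}
\end{equation}

Combining Eq.~\eqref{eq:cmp2} with Eqs.~\eqref{eq:lambda}--\eqref{eq:gain}, and using $2\sqrt2-2>0.82$, we find
\begin{align}
\delta P_\infty-\lambda\,\delta F
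&\ge\Big(0.82-\frac\lambda2\Big)L-\frac{3\lambda\varepsilon}{32}\notag\\
&\ge\C\varepsilon\left[(0.82-0.85\,\C)\Big(\frac15+\frac{9\C}{28}\Big)-\frac{51}{320}\right].
\end{align}
The product in the bracket is concave in $\C$. It exceeds $0.16$ at both $\C=0$ and $\C=3/8$, whereas $51/320<0.16$. The bracket is therefore positive on the whole interval. Thus $P_\infty\ge\lambda F$, and Eq.~\eqref{eq:gasint} gives
\begin{equation}
\boxed{\;\langle T_\infty\rangle\ge T_{\infty,\rm GR}\equiv\frac{m_nc^2}{k_B}\,\frac{\B^{-1}-s}{2-3\eta}.\;}
\label{eq:TinfGR}
\end{equation}
Equality forces $\varepsilon=0$ and $p(1)=0$. For $\C<28/81$, the star constructed in Sec.~\ref{sec:local} is again the unique minimizer.

\subsection{Degenerate-matter threshold}
Consider first an ideal Fermi gas with non-relativistic dispersion. It has $\rho=m_nn+3p/2$ and $\frac32p=\frac35nE_F+u_{\rm th}$. Here $E_F$ is the local Fermi energy, and $u_{\rm th}$ is the energy density above the ground state at the same $n$. The proof of Eq.~\eqref{eq:TGR} applies with $nk_BT$ replaced by $p$. For $\C\le3/8$ it gives
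\begin{equation}
\frac1N\int u_{\rm th}\,dV\ge\frac32k_BT_{\rm GR}-\frac35\langle E_F\rangle .
\label{eq:fermi}
\end{equation}
Degeneracy thus reduces the heat needed for support. The degenerate balance in Ref.~\cite{Chen} omits the last term.

Interacting matter can support a star with no heat at all, so the relevant threshold is then an upper one. Take cold matter with any equation of state in which $\rho$ is a non-decreasing function of $p$. First-order phase transitions are allowed. Since $p'\le0$, the density is automatically non-increasing outward. Let $p(1)=0$, and allow any $\C<4/9$.

The chemical potential $\mu=(\rho+p)/n$ is continuous and obeys $dp=n\,d\mu$. Let $m_b$ be its value at zero pressure, and put $M_b=Nm_b$. Equations~\eqref{eq:TOV} give $\mu\zeta=m_bs$ throughout the star. Tolman's formula then becomes the standard relation \cite{BCH}
\begin{equation}
M=\int(\rho+p)\zeta\,dV+2\int p\zeta\,dV=sM_b+\tfrac23P_\infty .
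\label{eq:smarr}
\end{equation}
The uniform star has $(\rho_0+p_0)\zeta_0=s\rho_0$, so $M=sE_0+\frac23P_{\infty,0}$. Subtracting and applying Eq.~\eqref{eq:cmp2}, we obtain
\[
s(E_0-M_b)=\tfrac23\,\delta P_\infty\ge\tfrac43(\sqrt2-1)L .
\]
Therefore
\begin{equation}
\boxed{\;\frac{M_b-M}{M}\le\B(\C)-1=\frac35\C+\frac9{14}\C^2+\frac56\C^3+\cdots,\;}
\label{eq:BE}
\end{equation}
with equality exactly for the incompressible star. Combined with the result of Ref.~\cite{KM}, this reads
\begin{equation}
M_b\le\B M\le\int\rho\,dV .
\end{equation}
One function of $M$ and $R$ therefore separates the baryon mass from the proper mass of every cold star.

Now let a hot star with entropy $S$ be bound, in the sense that $M_{\rm hot}\le M_b$. Suppose that it cools at fixed $N$ to a cold star of mass $M$ and radius $R$. Equation~\eqref{eq:BE} gives $M_{\rm hot}-M\le M_b(1-\B^{-1})$. Hence
\begin{equation}
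\bar T_\infty\equiv\frac{(M_{\rm hot}-M)c^2}{S}\le\frac{m_bc^2}{S/N}\big(1-\B^{-1}\big).
\label{eq:ceiling}
\end{equation}
If the cooling passes through static states in chemical equilibrium, the first law \cite{BCH} identifies $\bar T_\infty$ as the redshifted temperature averaged over the entropy lost. This ceiling needs neither a low-temperature expansion nor a model of the nuclear force.

\subsection{Threshold for anisotropic stars with arbitrary density}\label{sec:aniso}
We now drop both isotropy and monotonicity. Assume a regular centre, $2m<r$, bounded $\rho\ge0$, and Lipschitz radial pressure $p_r\ge0$. Let $p_t$ be the tangential pressure. Use $p_r$ in the definition of $g$ and in the equation for $\zeta'$. Use $p=(p_r+2p_t)/3$ in $P$ and in Eq.~\eqref{eq:gas}. The equilibrium equation is
\[
p_r'=-(\rho+p_r)\frac{\zeta'}{\zeta}+\frac{2(p_t-p_r)}{r}.
\]
It preserves Eqs.~\eqref{eq:local}, and hence Eqs.~\eqref{eq:E} and \eqref{eq:EP}.

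Since $g\ge wx$, we have $wg^2\ge w^3x^2=\frac12(w+1)^2K\ge2K$. With $I=\int_0^1K\,dr\ge0$, the two identities give
\begin{equation}
E=1-s+I,\qquad P\ge\frac z2(1-s)+I .
\end{equation}
For $z\le2$ it follows that $P\ge zE/2$. Arguing as in Sec.~\ref{sec:local}, we obtain
\begin{equation}
\boxed{\;\langle T\rangle\ge\frac{m_nc^2}{k_B}\,\frac{2z}{3(4-z)}\qquad(z\le2).\;}
\label{eq:aniso}
\end{equation}

This is sharp for $\C<2/5$. Take a shell of constant density just below $r=1$, with $p_r=0$ and $2p_t=\rho x/(1-2x)$. As its thickness tends to zero, $K$ and $wg^2$ stay bounded, so both integrals vanish and $P/E\to z/2$. For a thin enough shell $x<2/5$, which makes $m_nn=\rho-3p/2$ positive.

The Newtonian limit of Eq.~\eqref{eq:aniso} is the classical bound $GMm_n/(6k_BR)$ \cite{Chandrasekhar}. The inequality $P\ge zE/2$ is an integrated form of Andr\'easson's theorem, which states that $z\le2\Omega$ if $p_r+2p_t\le\Omega\rho$ pointwise \cite{Andreasson}.

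\subsection{Comparison with the Newtonian and screen temperatures}
We have $\eta>\eta_\infty$ because $\zeta_0<1$. Equation~\eqref{eq:etabounds} gives $\eta_\infty\ge(1-s)/5>\C/5$. Consequently
\begin{equation}
T_{\rm GR}>T_{\infty,\rm GR}>T_{\rm vir}>T_{\infty,\rm th}\qquad(0<\C\le3/8).
\label{eq:hierarchy}
\end{equation}
Expanding Eq.~\eqref{eq:tau}, with $\bar\tau=2/5+3\C/175+O(\C^2)$, gives
\begin{equation}
\frac{T_{\rm GR}}{T_{\rm vir}}=1+\frac{149}{70}\C+O(\C^2),\qquad
\frac{T_{\infty,\rm GR}}{T_{\rm vir}}=1+\frac{59}{70}\C+O(\C^2).
\end{equation}
By contrast, $T_{\infty,\rm th}/T_{\rm vir}=1-\C+O(\C^2)$. A redshift factor alone therefore gives a relativistic correction of the wrong sign.

For the screen temperature $T_{\rm scr}=\hbar GM/(2\pi ck_BR^2)$, Eq.~\eqref{eq:hierarchy} implies
\[
\frac{\langle T_\infty\rangle}{T_{\rm scr}}>\frac{2\pi}{5}\,\frac{m_ncR}{\hbar}.
\]
The separation of scales noted in Ref.~\cite{Chen} thus holds for every gas star covered by Eq.~\eqref{eq:TinfGR}.

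\section{Numerical Values}
Table~\ref{tab:values} evaluates the closed formulas for the four stars considered in Ref.~\cite{Chen}. We use $GM_\odot/c^2=1.4766$ km and $m_nc^2/k_B=1.0903\times10^{13}$ K. All four stars have $\C<28/81$, so the listed values of $T_{\rm GR}$ and $T_{\infty,\rm GR}$ are attained minima.

\begin{table}[htbp]
\centering
\caption{Temperatures in units of $10^{11}$ K, from Eqs.~\eqref{eq:chen}, \eqref{eq:TGR} and \eqref{eq:TinfGR}. The last two columns compare the bound \eqref{eq:BE} with the binding-energy fit $0.6\,\C/(1-\C/2)$ of Ref.~\cite{LP01}.}
\label{tab:values}
\begin{tabular}{ccccccccc}
\toprule
$M$ ($M_\odot$)&$R$ (km)&$\C$&$T_{\rm vir}$&$T_{\rm GR}$&$T_{\infty,\rm th}$&$T_{\infty,\rm GR}$&$\B-1$&fit\\
\midrule
1.0&10&0.148&3.22&4.74&2.70&3.76&0.106&0.096\\
1.4&10&0.207&4.51&8.24&3.45&5.75&0.162&0.138\\
2.0&10&0.295&6.44&18.9&4.12&10.1&0.272&0.208\\
1.4&12&0.172&3.76&6.01&3.04&4.53&0.128&0.113\\
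\bottomrule
\end{tabular}
\end{table}

The local threshold exceeds $T_{\rm vir}$ by factors between $1.5$ and $2.9$. A cold star with $M=1.4M_\odot$ and $R=12$ km has a binding energy of at most about $3.2\times10^{53}$ erg. This is $13\%$ above the fit. For $m_bc^2=930.4$ MeV, Eq.~\eqref{eq:ceiling} gives $k_B\bar T_\infty\le106\,(Nk_B/S)$ MeV.

The function $\B=3\int_0^1r^2w_0\,dr$ increases with $\C$, so Eq.~\eqref{eq:BE} can be inverted. For example, a non-rotating $1.4M_\odot$ remnant with $M_b-M\ge0.13M$ must have $R<12$ km, whatever its equation of state.

\section{Discussion}
The two kinds of threshold have different meanings. Equations~\eqref{eq:TGR}, \eqref{eq:TinfGR} and \eqref{eq:aniso} give the least temperature at which thermal pressure alone can support a given mass at a given radius. Real proto-neutron stars also have degeneracy pressure and nuclear repulsion, so they can be colder. For them the applicable statements are the pressure bound \eqref{eq:virial}, the binding-energy bound \eqref{eq:BE} and the ceiling \eqref{eq:ceiling}.

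All the results assume static spherical equilibrium and give necessary conditions. Sharpness is meant within the stated classes. We impose no condition of dynamical or convective stability and no limit on the sound speed, and such conditions could strengthen the bounds. For $28/81\le\C\le3/8$, the thresholds \eqref{eq:TGR} and \eqref{eq:TinfGR} remain valid, but we have not determined the exact minima there.

\section{Conclusion}
The comparison inequalities \eqref{eq:cmp1} and \eqref{eq:cmp2} control the pressure integrals of every relativistic star with non-increasing density. They extend Eddington's minimum-temperature theorem to general relativity and replace the estimates \eqref{eq:chen} by the sharp thresholds \eqref{eq:TGR} and \eqref{eq:TinfGR}. They also show that no cold star is more tightly bound than the incompressible star of the same mass and radius.

\end{document}
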